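# Optimal Low Degree Testing over the Reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the query complexity of testing, with respect to an unknown distribution, whether $f:\mathbb R^n\to\mathbb R$ is a polynomial of degree at most $d$. We give a nonadaptive tester with one-sided error that makes $O(d/\varepsilon)$ queries and needs no boundedness assumption. The best previous bound was $O(d^5+d^2/\varepsilon)$, for functions bounded near the origin. We prove a matching lower bound for adaptive testers with two-sided error when $n\ge1/\varepsilon$. In every fixed dimension we show that the query complexity is $\Theta_n(1/\varepsilon+d/\varepsilon^{1-1/n})$. Finally, $O(d/\varepsilon)$ queries suffice for approximate testing, for every distribution and every pair of error thresholds $\alpha<\beta$.

## 1 Introduction

A self-tester, in the sense of Blum, Luby and Rubinfeld [BLR93], checks a program by comparing its outputs on a few related inputs. The central example is low-degree testing, which was developed mainly over finite fields. Over $\mathbb R^n$ there is no uniform distribution, so it is natural to measure distance by the distribution from which the inputs actually come.

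Let $\mathcal P_d$ be the space of real $n$-variate polynomials of total degree at most $d$. A function $f$ is *$\varepsilon$-far* from $\mathcal P_d$ over a distribution $\mathcal D$ if
$$\Pr_{x\sim\mathcal D}[f(x)\ne P(x)]>\varepsilon\qquad\text{for every }P\in\mathcal P_d .$$
A *distribution-free tester* may query $f$ and sample from an unknown $\mathcal D$. With probability at least $2/3$, it must accept when $f\in\mathcal P_d$ and reject when $f$ is $\varepsilon$-far. It has *one-sided error* if it always accepts in the first case. An *$(\alpha,\beta)$-approximate tester* must instead separate the following cases.

- **YES:** some $P\in\mathcal P_d$ satisfies $|f-P|\le\alpha$ on $\mathbb R^n$.
- **NO:** every $P\in\mathcal P_d$ satisfies $\Pr_{x\sim\mathcal D}[|f(x)-P(x)|>\beta]>\varepsilon$.

Arora, Bhattacharyya, Fleming, Kelman and Yoshida [ABFKY23] gave a tester with $O(d^5+\frac{d^2}{\varepsilon}\log\frac1\varepsilon)$ queries for functions that are bounded on a ball. Arora, Kelman and Meir [AKM25] improved this to $O(d^5+d^2/\varepsilon)$ under the same hypothesis. The known lower bound is $\Omega(d+1/\varepsilon)$.

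### 1.1 Our Contributions

Throughout, $n,d\ge1$ and $0<\varepsilon<1/4$. Let $q(n,d,\varepsilon)$ be the least query complexity of a distribution-free tester, allowing adaptivity and two-sided error. Our first result improves the upper bound and removes the boundedness hypothesis.

**Theorem 1.1.** *There is a nonadaptive, one-sided error, distribution-free tester for $\mathcal P_d$ that uses $O(d/\varepsilon)$ queries and $O(1/\varepsilon)$ samples.*

This is the best possible bound in terms of $d$ and $\varepsilon$.

**Theorem 1.2.** *If $\binom nr\ge1/\varepsilon$ for some integer $1\le r\le\max\{1,d/4\}$, then $q(n,d,\varepsilon)=\Omega(d/\varepsilon)$. In particular, this holds if $n\ge1/\varepsilon$, and it holds if $n,d\ge4\lceil\log_2(1/\varepsilon)\rceil$.*

The lower bound applies even when the tester knows $\mathcal D$ and $f$ is bounded on every ball. Some condition on $n$ is necessary, because the answer in low dimension is different.

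**Theorem 1.3.** *For every fixed $n$,*
$$q(n,d,\varepsilon)=\Theta_n\!\left(\frac1\varepsilon+\frac d{\varepsilon^{1-1/n}}\right).$$
*The upper bound is attained by a nonadaptive tester with one-sided error.*

**Corollary 1.4.** *The expression in Theorem 1.3 equals $q(n,d,\varepsilon)$ up to a factor $(1/\varepsilon)^{o(1)}$, where the $o(1)$ tends to zero with $\varepsilon$ uniformly in $n$ and $d$.*

The approximate testers of [ABFKY23, AKM25] need $f$ to be bounded on a ball, $\mathcal D$ to be concentrated in a ball of known radius $R$, and $\beta\ge2^{(2n)^{O(d)}}R^d\alpha$. We remove all three requirements.

**Theorem 1.5.** *For all $0\le\alpha<\beta$ there is a nonadaptive, one-sided error, distribution-free $(\alpha,\beta)$-approximate tester with $O(d/\varepsilon)$ queries. The implied constant is absolute. Under the hypothesis of Theorem 1.2, every nonadaptive approximate tester needs $\Omega(d/\varepsilon)$ queries.*

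For distributions on a lattice, the earlier testers need concentration, and they query a finer lattice that depends on $n$ and $R$. Our refinement depends only on $d$.

**Theorem 1.6.** *Let $\Lambda=\operatorname{lcm}(1,\dots,8d)=2^{O(d)}$. For $\mathcal D$ supported on $\frac1B\mathbb Z^n$, there is an $O(d/\varepsilon)$-query tester whose queries lie in $\frac1{\Lambda B}\mathbb Z^n$. It always accepts if $f$ agrees with a member of $\mathcal P_d$ on the latter lattice. It rejects $\varepsilon$-far functions with probability at least $2/3$.*

### 1.2 Related Work

Halevy and Kushilevitz [HK07] obtained distribution-free testers by comparing a function with its self-correction. Fleming and Yoshida [FY20] carried this approach to linearity over $\mathbb R^n$, and [ABFKY23] extended it to higher degrees. We follow the same plan. We also use the observation of [AKM25] that the correction only has to succeed at one bad sample. The recent tester for sparse polynomials in [ABGS26] still inherits the term $d^5+d^2/\varepsilon$. Approximate testing was formalized in [EKR01].

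Our two-dimensional arrays of query points come from Rubinfeld and Sudan [RS96], who also used nearly translation-invariant distributions on rational domains [RS92]. Bivariate arguments that give constant soundness over finite fields appear in [PS94, FS95, ALMSS98]. Our main subroutine resembles a relaxed local corrector [GRR20]. Checking many points along one curve is a standard device in probabilistically checkable proofs [ALMSS98].

For Theorem 1.3 we use the Hilbert function bounds of Chardin [Cha89] and Chardin and Philippon [CP99]. The idea of passing to a variety on which a point set is most concentrated follows Walsh [Wal19]. The additional difficulty here is to produce curves with enough real points.

### 1.3 Proof Overview

**Exact Testing.** We associate with $f$ a polynomial $P_f$, determined by the values of $f$ on a fixed grid. For any point $p$, we show how to check $f(p)=P_f(p)$ with $O(d)$ queries and with no promise on $f$.

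Each basic test reads $O(d)$ points of a line. The analysis tolerates a constant fraction of bad lines, so a constant number of repetitions suffices. All random choices have finite support and are built from the coordinates of $p$. We therefore only ever reason about a finite set, and no regularity of $f$ is needed. Hamel's nonlinear additive functions, which motivated the boundedness hypothesis, are caught because one test uses line parameters that involve the coordinates of $p$.

**Approximate Testing.** The exact test checks finitely many linear equations. By linear algebra it is robust to noise, with some finite loss. This loss does not change when the domain is dilated. We run the test at a very large scale, where the loss has a negligible effect on differences $P(x)-P(0)$ at the samples.

**Testing in Fixed Dimension.** We cover $m$ samples by real algebraic curves of total degree $O_n(m^{1-1/n})$. A curve of degree $e$ can be checked with $O(de)$ queries beyond the samples on it.

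**Lower Bounds.** We slightly perturb a Gaussian random polynomial at one of $\Theta(1/\varepsilon)$ points. The tester can notice only if that point takes part in a linear dependency among its queries. A rank argument bounds how many points can do so.

### 1.4 Further Remarks

Between the ranges of Theorems 1.2 and 1.3 we determine $q$ only up to the factor in Corollary 1.4. We do not prove an $\Omega(d/\varepsilon)$ bound for adaptive approximate testers.

The tester of Theorem 1.1 uses polynomially many arithmetic operations. Theorems 1.3 and 1.5 concern query complexity only. The approximate tester may query very far from the origin, so it makes full use of the fact that the YES condition holds on all of $\mathbb R^n$.

### 1.5 Organization

Section 2 contains preliminaries. Section 3 proves Theorems 1.1 and 1.6. Sections 4 and 5 give the approximate tester and the tester in fixed dimension. Section 6 proves all the lower bounds.

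## 2 Preliminaries

Write $[k]=\{1,\dots,k\}$. A univariate function *has degree $d$ on a set* if it agrees there with a polynomial of degree at most $d$. On a finite set, Lagrange interpolation expresses this condition by homogeneous linear equations in the values.

**The Model.** We assume that $f$ is $\mathcal D$-measurable, so that distances are defined. This is no restriction when $\mathcal D$ is discrete. The queries and the decision of a tester are Borel functions of its coins, its samples and the earlier answers.

Once the samples are fixed, our testers have finitely many random outcomes. Each soundness proof gives a measurable set of sample sequences, of probability at least $0.9$, on each of which the tester rejects with probability at least $0.85$. So no further measurability of $f$ is used.

**The Anchor Polynomial.** Let $\Gamma=[4d]^n$. By the Schwartz–Zippel lemma, a nonzero member of $\mathcal P_d$ vanishes on at most a quarter of $\Gamma$. For every $f$, fix a polynomial $P_f\in\mathcal P_d$ that minimizes
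$$\min_{\Gamma'\subseteq\Gamma,\ |\Gamma'|\ge\frac34|\Gamma|}\ \max_{y\in\Gamma'}|f(y)-P(y)|$$
over $P\in\mathcal P_d$. If $G\in\mathcal P_d$ agrees with $f$ on three quarters of $\Gamma$, then it agrees with $P_f$ on half of $\Gamma$, and hence $G=P_f$.

**Shifting a Box.** If $a$ is uniform on $[M]^k$ and $b\in\mathbb Z^k$, then
$$d_{\mathrm{TV}}(a,a+b)\le\|b\|_1/M.\tag{1}$$

## 3 Exact Testing

Fix $p\in\mathbb R^n$, and set
$$\rho=\tfrac1{400},\qquad J=[8d],\qquad J_0=J\cup\{0\},\qquad N=2^{8d+1}nd,$$
$$L=\{0,1,\dots,dN\}\cup\{p_1,\dots,p_n\}.$$
Thus $L^n$ contains both $p$ and $\Gamma$. Recall that $\Lambda=\operatorname{lcm}(J)$. Let $M_1=400nd\Lambda N$ and $M_2=400ndN(\Lambda+M_1)$.

Put $\theta_0=1$ and $\theta_i=p_i$ for $i\in[n]$. Define a random scalar and two random vectors by
$$\tau=\sum_{i=0}^na_i\theta_i,\qquad w=\frac b\Lambda,\qquad h=\frac1\Lambda\sum_{i=0}^n\theta_ic_i,$$
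where $a_i\in[M_1]$, $b\in[M_1]^n$ and $c_i\in[M_2]^n$ are independent and uniform.

**Claim 3.1.** *Let $t\in L$, $j\in J$, $y\in L^n$ and $v\in\{0,\dots,d\}^n$, and let $w_0$ be a possible value of $w$. Each of the shifts*
$$\tau\mapsto\tau-t,\qquad w\mapsto w+v/j,\qquad h\mapsto h+y/j+tw_0$$
*changes the distribution by at most $\rho$ in total variation.*

*Proof.* Every element of $L$ is $k\theta_i$ for some $i$ and some integer $0\le k\le dN$, and $j$ divides $\Lambda$. So each shift is obtained by translating the integer coefficients. The translations have $\ell_1$-norm at most $dN$, $nd\Lambda$ and $ndN(\Lambda+M_1)$, respectively. Apply (1). ∎

> **Verify$(p)$.** Run each test below $1000$ times with fresh randomness, and reject if any run fails.
>
> - **LineTest.** Draw a uniform $i\in J$ and independent copies $h,h'$. Check that $j\mapsto f(ih+jh')$ has degree $d$ on $J_0$.
> - **ShiftTest.** Draw a uniform $j\in J$, and draw $h,w,\tau$. Check that $s\mapsto f(jh+sjw)$ has degree $d$ on $\{0,\tau,\tau+1,\dots,\tau+d\}$.
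> - **PointTest$(p)$.** Draw $h$. Check that $j\mapsto f(p+jh)$ has degree $d$ on $J_0$.
> - **AnchorTest.** Draw a uniform $y\in\Gamma$. Run PointTest$(y)$, with the same distribution of $h$.

This procedure makes $O(d)$ nonadaptive queries and always accepts members of $\mathcal P_d$. The next lemma gives its soundness.

**Lemma 3.2.** *Let $f:\mathbb R^n\to\mathbb R$ be any function. If Verify$(p)$ accepts with probability greater than $1/10$, then some $G\in\mathcal P_d$ agrees with $f$ at $p$ and on three quarters of $\Gamma$. In particular, $f(p)=P_f(p)$.*

We first deduce the theorem.

*Proof of Theorem 1.1.* Draw $\lceil3/\varepsilon\rceil$ samples, and run Verify on each. Polynomials are always accepted. If $f$ is $\varepsilon$-far, then with probability at least $1-e^{-3}$ some sample $p$ has $f(p)\ne P_f(p)$. Then Verify$(p)$ rejects with probability at least $0.9$. ∎

We prove Lemma 3.2 in the next three subsections. Assume its hypothesis. Since $(1-\rho)^{1000}<1/10$, each of the four tests fails with probability at most $\rho$ in a single run.

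### 3.1 The Self-Corrected Function

Suppose that $j\mapsto f(y+jh)$ agrees with a polynomial $R$ of degree at most $d$ at all but at most $d$ points of $J$. Then $R$ is unique, and we put $g_h(y)=R(0)$. If there is no such $R$, put $g_h(y)=\bot$.

**Lemma 3.3.** *For every $y\in L^n$ there is a real number $g(y)$ with $\Pr_h[g_h(y)=g(y)]\ge1-32\rho$.*

*Proof.* Take independent $h,h'$, and consider the array $f(y+ih+jh')$ with $i,j\in J_0$. Call row $i\in J$ good if it has degree $d$ on $J_0$. Define good columns $j\in J$ in the same way.

Row $i$ is the line $j\mapsto i(h+y/i)+jh'$. By Claim 3.1 and LineTest, a uniformly random row in $J$ is bad with probability at most $2\rho$. By Markov's inequality, more than $d$ rows are bad with probability at most $16\rho$. The same holds for columns.

Suppose that at most $d$ rows and at most $d$ columns are bad. Interpolate $d+1$ good rows by a polynomial $Q(i,j)$ of degree at most $d$ in each variable. Every good column agrees with $Q$ in these rows, and hence on all of $J_0$. Every good row then agrees with $Q$ in more than $d$ columns, and hence on all of $J_0$.

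So $f(y+ih)=Q(i,0)$ for good $i$, and $f(y+jh')=Q(0,j)$ for good $j$. This gives $g_h(y)=Q(0,0)=g_{h'}(y)$.

Thus two independent values of $g_h(y)$ are real and equal with probability at least $1-32\rho$. The most likely real value has at least this probability. ∎

### 3.2 Polynomial Representation on Lines

**Lemma 3.4.** *Let $y\in L^n$ and $v\in\{0,\dots,d\}^n$, and suppose that $L'=\{t\in L:y+tv\in L^n\}$ contains $[N]$. Then $t\mapsto g(y+tv)$ has degree $d$ on $L'$.*

*Proof.* Draw $h,w,\tau$, and let
$$z(t,j)=y+tv+j(h+tw).$$
For $j\in J$, let $C_j$ be the polynomial of degree at most $d$ that interpolates $t\mapsto f(z(t,j))$ at $\tau,\dots,\tau+d$.

Fix $t\in L'$ and $j\in J$, and put
$$\tilde h=h+tw+(y+tv)/j,\qquad\tilde w=w+v/j,\qquad\tilde\tau=\tau-t.$$
Then $z(t+s,j)=j\tilde h+sj\tilde w$. So $f(z(t,j))=C_j(t)$ exactly when ShiftTest passes on $(j,\tilde h,\tilde w,\tilde\tau)$. By Claim 3.1, with the shift of $h$ applied conditionally on $w$, the triple $(\tilde h,\tilde w,\tilde\tau)$ is within $3\rho$ of $(h,w,\tau)$. Hence, for a uniform $j\in J$,
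$$\Pr[f(z(t,j))\ne C_j(t)]\le4\rho.\tag{2}$$

Call $t\in L'$ *good* if both of the following hold:

1. $g_{h+tw}(y+tv)=g(y+tv)$;
2. $f(z(t,j))=C_j(t)$ for all but at most $d$ values $j\in J$.

The first condition fails with probability at most $33\rho$, by Lemma 3.3 and Claim 3.1. The second fails with probability at most $32\rho$, by (2) and Markov's inequality. So each $t$ is bad with probability at most $65\rho<1/5$.

Fix $t^*\in L'$. By Markov's inequality and a union bound, there is an outcome in which $t^*$ and at least three quarters of $[N]$ are good. Fix such an outcome.

For every good $t$ there are a polynomial $R_t$ of degree at most $d$ and a set $J_t\subseteq J$ of size at least $6d$ such that
$$R_t(0)=g(y+tv),\qquad R_t(j)=C_j(t)\quad\text{for }j\in J_t.$$
Since $3N/4>2^{8d}d$, some $d+1$ good values $t_0,\dots,t_d$ share the same set $J_t=J'$. Let $Q(t,j)$ have degree at most $d$ in each variable and satisfy $Q(t_a,\cdot)=R_{t_a}$ for $0\le a\le d$. Then $Q(\cdot,j)=C_j$ for all $j\in J'$.

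For any good $t$, the polynomials $R_t$ and $Q(t,\cdot)$ agree on $J_t\cap J'$, which has at least $4d$ elements. So they are equal, and $g(y+tv)=Q(t,0)$.

We have found, for each $t^*\in L'$, a polynomial of degree at most $d$ that agrees with $t\mapsto g(y+tv)$ at $t^*$ and on three quarters of $[N]$. Any two of these polynomials agree on $N/2>d$ points, so they all coincide. ∎

### 3.3 Polynomial Representation on the Grid

*Proof of Lemma 3.2.* Apply Lemma 3.4 with $v=e_i$ and $y_i=0$. It shows that $g$ has degree $d$ on every axis-parallel line of $L^n$. Interpolating one coordinate at a time, we find that $g$ agrees on $L^n$ with a polynomial $G$ of degree at most $d$ in each variable.

Next apply Lemma 3.4 with $y=0$ and any $v\in\{0,\dots,d\}^n$. The polynomial $t\mapsto G(tv)$ has degree at most $nd<N$, and it has degree $d$ on $[N]$. So its degree is at most $d$. Every homogeneous part of $G$ of degree greater than $d$ therefore vanishes on $\{0,\dots,d\}^n$. Such a part has degree at most $d$ in each variable, so it is zero. Hence $G\in\mathcal P_d$.

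If PointTest$(y)$ passes with direction $h$, then $g_h(y)=f(y)$. By Lemma 3.3, for every $y\in L^n$ with $f(y)\ne G(y)$, this test fails with probability at least $1-32\rho=0.92$. It follows that $f(p)=G(p)$. By AnchorTest, it also follows that $f\ne G$ on at most a $\rho/0.92<1/4$ fraction of $\Gamma$. ∎

### 3.4 Exact Testing over Discrete Domains

*Proof of Theorem 1.6.* Run the tester of Theorem 1.1 on $y\mapsto f(y/B)$, with the samples multiplied by $B$. All the $\theta_i$ are then integers. So $\tau\in\mathbb Z$ and $h,w\in\frac1\Lambda\mathbb Z^n$, and every query to the rescaled function lies in $\frac1\Lambda\mathbb Z^n$. ∎

## 4 Approximately Testing Polynomials

Applied to a function $F$, the procedure Verify$(p)$ checks equations $\lambda(F)=0$, where each $\lambda$ is a linear form that vanishes on $\mathcal P_d$. Let Verify$_\alpha(p)$ check $|\lambda(F)|\le\alpha\|\lambda\|_1$ instead. It always accepts a function that is pointwise within $\alpha$ of a member of $\mathcal P_d$.

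**Lemma 4.1.** *There is a Borel function $\kappa:\mathbb R^n\to[0,\infty)$, depending only on $n$ and $d$, with the following property. If Verify$_\alpha(p)$ accepts $F$ with probability greater than $1/10$, then $|F(p)-P_F(p)|\le\kappa(p)\alpha$.*

*Proof.* Let $S$ be the finite set consisting of $p$, $\Gamma$ and all possible queries of Verify$(p)$. Only finitely many nonzero forms on $\mathbb R^S$ can be checked.

Take any set $\mathcal E$ of these forms. Both $\max_{\lambda\in\mathcal E}|\lambda(F)|/\|\lambda\|_1$ and the sup-distance from $F$ to their common kernel are norms on the quotient by that kernel. So the second is at most $\kappa_0(p)$ times the first, for a constant that works for all $\mathcal E$. (This is the simplest case of Hoffman's bound [Hof52].)

Let $\mathcal E$ consist of the forms whose relaxed checks $F$ passes. We obtain $F'$ with $|F-F'|\le\kappa_0(p)\alpha$ on $S$ and $\lambda(F')=0$ for all $\lambda\in\mathcal E$. Then Verify$(p)$ accepts $F'$ with probability greater than $1/10$. By Lemma 3.2, some $G\in\mathcal P_d$ is within $\kappa_0(p)\alpha$ of $F$ at $p$ and on three quarters of $\Gamma$.

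By its definition, $P_F$ is also within $\kappa_0(p)\alpha$ of $F$ on three quarters of $\Gamma$. Hence $|G-P_F|\le2\kappa_0(p)\alpha$ on half of $\Gamma$. The values on any half of $\Gamma$ determine a member of $\mathcal P_d$ linearly, so $|G(p)-P_F(p)|\le\kappa_1(p)\alpha$ for some $\kappa_1(p)$. Put $\kappa=\kappa_0+\kappa_1$. The least valid constants are semialgebraic functions of $p$, so $\kappa$ can be taken to be Borel. ∎

Interpolation gives constants $c_1,c_2\ge1$, depending only on $d$, with the following properties. Let $e$ be a univariate polynomial of degree at most $d$.

- If $|e|\le1$ on $\{0,\dots,d\}$, then $|e|\le c_1-1$ on $[20d]$.
- If $|e|\le1$ at some $d+1$ points of $\{0,\dots,20d\}$, then $|e(1/T)-e(0)|\le c_2/T$ for all $T\ge1$.

Put
$$\gamma=\frac{\beta-\alpha}2,\qquad\kappa^*(x)=c_2\Big(c_1+\max_{s\in[20d]}\kappa(sx)\Big).$$

> **ApproxTester.**
>
> 1. Draw $\lceil20/\varepsilon\rceil$ samples. Let $T$ be the least positive integer such that all of them satisfy $\alpha\kappa^*(x)\le\gamma T$. Call any point that satisfies this inequality *admissible*. Put $F(y)=f(Ty)$.
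> 2. Draw $\lceil20/\varepsilon\rceil$ fresh samples. For each admissible one $x$, do the following.
>    - Let $u_x$ be the polynomial of degree at most $d$ that interpolates $s\mapsto F(sx)$ at $0,\dots,d$.
>    - Draw a uniform $s\in[20d]$. Reject if $|F(sx)-u_x(s)|>c_1\alpha$, or if Verify$_\alpha(sx)$ rejects $F$.
>    - Record the residual $r(x)=f(x)-u_x(1/T)+u_x(0)$.
> 3. Reject if two residuals differ by more than $\alpha+\beta$. Otherwise accept.

*Proof of the upper bound in Theorem 1.5.* The tester makes $O(d/\varepsilon)$ queries, and none of them depends on an answer.

*Completeness.* Suppose that $|f-P|\le\alpha$ everywhere. The polynomial $e(s)=u_x(s)-P(Tsx)$ is bounded by $\alpha$ on $\{0,\dots,d\}$. So Step 2 never rejects, and $|e(1/T)-e(0)|\le c_2\alpha/T\le\gamma$. Every residual is therefore within $\alpha+\gamma=(\alpha+\beta)/2$ of $P(0)$, and Step 3 accepts.

*Soundness.* Suppose that $f$ is a NO instance. Except with probability $e^{-10}$, Step 1 yields a $T$ for which the inadmissible points have mass at most $\varepsilon/2$. Fix such a $T$, and define
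$$\psi(x)=f(x)-P_F(x/T)+P_F(0).$$
Let $\mu$ be the distribution of $\psi(x)$ restricted to admissible $x$, without renormalizing. Choose quantiles $a,b$ with
$$\mu(-\infty,a)\le\varepsilon/4\le\mu(-\infty,a],\qquad\mu(b,\infty)\le\varepsilon/4\le\mu[b,\infty).$$
If $b-a\le2\beta$, then $|\psi-(a+b)/2|>\beta$ on a set of mass at most $\varepsilon$. This contradicts the NO condition, so $b-a>2\beta$. Except with probability $2e^{-5}$, Step 2 therefore draws two admissible samples whose values of $\psi$ differ by more than $2\beta$.

Let $x$ be either of these samples. Call $s\in[20d]$ good if $|F(sx)-u_x(s)|\le c_1\alpha$ and Verify$_\alpha(sx)$ accepts $F$ with probability greater than $1/10$. If at most $d$ values of $s$ are good, Step 2 rejects with probability at least $0.95\cdot0.9>0.85$.

Otherwise, Lemma 4.1 shows that $e(s)=u_x(s)-P_F(sx)$ is bounded by $\alpha\kappa^*(x)/c_2$ at $d+1$ points of $[20d]$. Hence
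$$|r(x)-\psi(x)|=|e(1/T)-e(0)|\le\alpha\kappa^*(x)/T\le\gamma.$$
If this holds for both samples, their residuals differ by more than $2\beta-2\gamma=\alpha+\beta$, and the tester rejects. ∎

## 5 Exact Testing in Fixed Dimension

A *real curve* is an irreducible algebraic curve in $\mathbb C^n$ with infinitely many real points. The tester rests on the following covering lemma.

**Lemma 5.1.** *Every set of $m$ points of $\mathbb R^n$ is covered by real curves of total degree $O_n(m^{1-1/n})$.*

*Proof of the upper bound in Theorem 1.3.* Draw $m=\lceil3/\varepsilon\rceil$ samples and cover them as in Lemma 5.1. Assign each sample to one curve that contains it. For each curve $C$, do the following.

1. Choose a set $S_C$ of $20d\deg C$ real points of $C$.
2. Query $f$ on $S_C$ and on the samples assigned to $C$. Reject unless all these values agree with a single $u\in\mathcal P_d$.
3. Run Verify$(z)$ for a uniform $z\in S_C$.

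Since the degrees are bounded, the curves and the sets $S_C$ can be chosen as semialgebraic functions of the samples. The tester is nonadaptive, accepts every member of $\mathcal P_d$, and makes $m+O_n(dm^{1-1/n})$ queries.

If $f$ is $\varepsilon$-far, then with probability at least $1-e^{-3}$ some sample $x$ has $f(x)\ne P_f(x)$. Let $C$ be its curve, and suppose that Step 2 passes. Then $u-P_f$ is nonzero at $x$, so by Bézout's inequality it has at most $d\deg C$ zeros on $C$. Thus $f(z)\ne P_f(z)$ with probability at least $0.95$. By Lemma 3.2, the tester rejects with probability at least $0.95\cdot0.9$. ∎

The rest of this section proves Lemma 5.1.

### 5.1 Preliminaries on Hilbert Functions

For $V\subseteq\mathbb C^n$, let $I_s(V)$ be the space of complex polynomials of degree at most $s$ that vanish on $V$. Let $H_V(s)$ be its codimension among all polynomials of degree at most $s$. Write $Z(\cdot)$ for a complex zero set.

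We use Bézout's inequality in the following form: if $V$ is irreducible and $G_1,\dots,G_k$ are nonconstant, the components of $V\cap Z(G_1,\dots,G_k)$ have total degree at most $\deg V\prod_i\deg G_i$.

An irreducible variety has *level $t$* if it is a component of the zero set of a family of polynomials of degree at most $t$.

**Theorem 5.2** ([Cha89, CP99]; see [BS16, Section 2.1]). *Let $V\subseteq\mathbb C^n$ be irreducible of dimension $j$. Then $H_V(s)\le\deg V\binom{s+j}j$. If $V$ has level $t$ and $s>(n-j)(t-1)$, then*
$$H_V(s)\ge\deg V\binom{s-(n-j)(t-1)+j}j.$$

With $K=2^nn!$, this gives
$$H_V(s)\le Ks^j\deg V\quad(s\ge1),\qquad H_V(s)\ge K^{-1}s^j\deg V\quad(s\ge2nt).\tag{3}$$

### 5.2 Equations for a Variety

**Lemma 5.3.** *Let $V$ be irreducible of dimension $j$, and let $t\ge1$ be an integer. Either $V$ has level $(2n)^nt$, or $V$ lies in an irreducible $V'$ of dimension $j'>j$ with $t^{j'}\deg V'\le K^2t^j\deg V$.*

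*Proof.* For $0\le i\le n$, put $s_i=(2n)^it$. Among the components of $Z(I_{s_i}(V))$ that contain $V$, let $V_i$ have the largest dimension. These dimensions are nonincreasing in $i$. If $\dim V_n=j$, then $V=V_n$ has level $s_n$.

Otherwise $\dim V_i=\dim V_{i+1}=j'>j$ for some $i$. Then $V'=V_{i+1}$ is also a component of $Z(I_{s_i}(V))$, so it has level $s_i$. For $s=s_{i+1}$ we have $I_s(V')=I_s(V)$. So (3) gives $K^{-1}s^{j'}\deg V'\le Ks^j\deg V$. The claim follows because $s\ge t$. ∎

**Lemma 5.4.** *There is an integer $A=A(n)\ge2n$ with the following property. If $V$ is irreducible of dimension $j$ and level $t$, then $I_{At}(V)$ contains $n-j$ polynomials whose gradients are linearly independent at some point of $V$.*

*Proof.* Put $\mu=K^3+1$, $E=(n+2)\mu$ and $A=2nE^n$. Let $c(s)$ be the maximum, over $x\in V$, of the dimension of $\{\nabla F(x):F\in I_s(V)\}$. It is nondecreasing in $s$. If the lemma fails, then for some $s=2ntE^i$ with $0\le i<n$ we have
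$$c(s)=c(Es)=c<n-j.$$

After permuting coordinates, choose $F_1,\dots,F_c\in I_s(V)$ so that $\Delta=\det(\partial F_a/\partial y_b)_{a,b\le c}$ does not vanish identically on $V$. If $c=0$, take $\Delta=1$.

For $l>c$, let $D_lG$ be the Jacobian determinant of $(F_1,\dots,F_c,G)$ with respect to $(y_1,\dots,y_c,y_l)$. The operator $D_l$ raises degrees by at most $ns$. Since $c(Es)=c$, it maps $I_{Es}(V)$ to polynomials that vanish on $V$. So if $G\in I_{2\mu s}(V)$, applying up to $\mu$ of these operators to $G$ always gives a polynomial that vanishes on $V$.

Let $x\in V$ satisfy $\Delta(x)\ne0$. Near $x$, the set $W=Z(F_1,\dots,F_c)$ is a manifold with coordinates $y_{c+1},\dots,y_n$, and $D_l$ acts on it as $\Delta\,\partial/\partial y_l$. Hence, for every $G\in I_{2\mu s}(V)$, the restriction $G|_W$ vanishes to order at least $\mu$ at $x$.

The set $V\setminus Z(\Delta)$ is Zariski dense in $V$. So it contains $H_V(s)$ points $x$ with Lagrange polynomials $g_x$ of degree at most $s$: each $g_x$ equals $1$ at $x$ and $0$ at the other chosen points. Consider
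$$G=\sum_xg_x^\mu R_x,$$
where each $R_x$ is a polynomial of degree less than $\mu$ in $y_{c+1},\dots,y_n$. Then $\deg G\le2\mu s$.

Suppose that $G$ vanishes on $V$. At each chosen $x$, both $G|_W$ and all terms other than $g_x^\mu R_x$ vanish to order at least $\mu$. So $R_x$ does too, which forces $R_x=0$. Therefore
$$H_V(2\mu s)\ge\binom{\mu-1+n-c}{n-c}H_V(s)\ge\frac{\mu^{j+1}}{n!}H_V(s).$$
But (3) gives $H_V(2\mu s)\le K^2(2\mu)^jH_V(s)$. Together these imply $\mu\le K^3$, a contradiction. ∎

### 5.3 Covering by Real Curves

**Lemma 5.5.** *For every set $X$ of $m\ge1$ points of $\mathbb R^n$, some real curve $C$ satisfies $|X\cap C|\ge c_nm^{1/n}\deg C$, where $c_n>0$ depends only on $n$.*

*Proof.* Fix $\Theta>3(n+1)K^2A(2n)^n$. Put $b_0=1$ and $b_i=\Theta^{n+1-i}b_{i-1}$ for $i\in[n]$. If $m<b_n$, a real line through a point of $X$ suffices. So assume $m\ge b_n$.

Let $t$ be the least positive real number such that
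$$|X\cap W|\le b_it^i\deg W\tag{4}$$
for all $i\ge1$ and all irreducible $W$ of dimension $i$. Taking $W=\mathbb C^n$ shows that $t\ge(m/b_n)^{1/n}\ge1$. Only finitely many triples $(i,|X\cap W|,\deg W)$ can force $t\ge1$, so equality holds in (4) for some $V$, of dimension $j\ge1$. Put $Y=X\cap V$. Note that (4) also holds for $i=0$.

*Step 1: a polynomial $F$ of degree less than $\Theta^{n+1-j}t$ that vanishes on $Y$ vanishes on $V$.* Otherwise $Y$ lies in $V\cap Z(F)$, whose components have dimension $j-1$. Then (4) and Bézout's inequality give
$$|Y|\le b_{j-1}t^{j-1}\deg F\deg V<b_jt^j\deg V=|Y|.$$

*Step 2: $V$ has low level.* Apply Lemma 5.3 with the integer $t_1=\lceil2K^2\Theta^{n-j}t\rceil$. For $j'>j$ we have $b_{j'}\le b_j\Theta^{(n-j)(j'-j)}$. So the second alternative of that lemma would give
$$|Y|\le b_{j'}t^{j'}\deg V'\le K^2\left(\frac{\Theta^{n-j}t}{t_1}\right)^{j'-j}|Y|\le\frac{|Y|}2.$$
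Hence $V$ has level $(2n)^nt_1$. Put $s=A(2n)^nt_1$. By the choice of $\Theta$, Step 1 applies to all degrees up to $(n+1)s$.

*Step 3: many points of $Y$ are smooth.* By Step 1, $I_s(V)=I_s(Y)$, so this space has a basis of real polynomials. By Lemma 5.4, after permuting coordinates, it contains real $F_1,\dots,F_{n-j}$ such that $\Delta=\det(\partial F_a/\partial y_b)_{a,b\le n-j}$ does not vanish identically on $V$.

Suppose that $G$ has degree at most $s$ and vanishes on $Y\setminus Z(\Delta)$. Then $G\Delta$ vanishes on $Y$, and hence on $V$. Since $V$ is irreducible, $G$ vanishes on $V$. It follows that $Y\setminus Z(\Delta)$ contains a set $Y'$ of $H_V(s)$ points with real Lagrange polynomials $g_x$ of degree at most $s$.

*Step 4: cutting $V$ down to real curves.* For $n-j<l<n$, put
$$G_l(y)=\sum_{x\in Y'}g_x(y)^2(y_l-x_l).$$
At each $x\in Y'$ we have $G_l(x)=0$ and $\nabla G_l(x)=e_l$. So the $n-1$ real polynomials $F_a,G_l$ vanish at $x$ and have independent gradients there. By the implicit function theorem, the component of their zero set through $x$ is a curve that contains a real arc. It is therefore a real curve.

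Near $x$, the set $Z(F_1,\dots,F_{n-j})$ is a $j$-dimensional manifold containing $V$, so it coincides with $V$. The curve is thus a component of the intersection of $V$ with the $j-1$ hypersurfaces $Z(G_l)$.

The distinct curves obtained in this way have total degree at most $(2s+1)^{j-1}\deg V$. By (3), they cover at least $K^{-1}s^j\deg V$ points of $X$. So one of them satisfies
$$\frac{|X\cap C|}{\deg C}\ge\frac s{3^nK}\ge\frac{(m/b_n)^{1/n}}{3^nK}.\qquad∎$$

*Proof of Lemma 5.1.* For $n=1$, take the line itself. For $n\ge2$, apply Lemma 5.5 repeatedly to the points not yet covered. If $k$ points remain and the next curve covers $\ell$ of them, its degree is at most
$$c_n^{-1}\ell k^{-1/n}\le c_n^{-1}\sum_{i=k-\ell+1}^ki^{-1/n}.$$
The total degree is at most $c_n^{-1}\sum_{i\le m}i^{-1/n}=O_n(m^{1-1/n})$. ∎

## 6 Lower Bounds

Let $\mathbf 1_x$ denote the indicator function of the point $x$. A finite set $X\subset[0,\infty)^n$ has *type $(k,r)$* if both of the following hold:

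- $X$ is the real zero set of a polynomial $F$ of degree at most $k$;
- for each $x\in X$, some polynomial $g_x$ of degree at most $r$ agrees with $\mathbf 1_x$ on $X$.

Put $m=\lfloor1/(3\varepsilon)\rfloor$, so that $m\ge1/(6\varepsilon)$.

**Lemma 6.1.** *If some set of type $(k,r)$ has at least $m$ points, then*
$$q(n,d,\varepsilon)\ge\frac m3\max\left\{1,\frac{d-2r}k\right\}.$$

*Proof of Theorem 1.2.* Take $X=\{y\in\{0,1\}^n:\sum_iy_i=r\}$, which has $\binom nr\ge m$ points. It has type $(4,r)$, with
$$F=\sum_i(y_i^2-y_i)^2+\Big(\sum_iy_i-r\Big)^2,\qquad g_x=\prod_{i:\,x_i=1}y_i.$$
The maximum in Lemma 6.1 is at least $d/8$: either $d<4$, or $d-2r\ge d/2$. For the two particular cases, take $r=1$ and $r=\lceil\log_2(1/\varepsilon)\rceil$, respectively. ∎

*Proof of the lower bound in Theorem 1.3.* Take $X=[a]^n$, where $a=\lceil m^{1/n}\rceil\le2m^{1/n}$. It has type $(2a,na)$, using $F=\sum_i\prod_{b\in[a]}(y_i-b)^2$ and Lagrange interpolation in each coordinate. The maximum in Lemma 6.1 is at least $\max\{1,d/(4na)\}$. So $q\ge\max\{m/3,\ dm^{1-1/n}/(24n)\}$. ∎

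*Proof of Corollary 1.4.* Write $\Phi_n=1/\varepsilon+d/\varepsilon^{1-1/n}$, and fix $n_0$. Theorem 1.3 covers all $n\le n_0$.

The complexity $q$ is nondecreasing in $n$, since we can add dummy variables and support $\mathcal D$ on a subspace. So for $n>n_0$, both $q$ and $\Phi_n$ lie between $\Omega_{n_0}(\Phi_{n_0})$ and $O(d/\varepsilon)=O(\varepsilon^{-1/n_0}\Phi_{n_0})$. As $n_0$ is arbitrary, the claim follows. ∎

It remains to prove Lemma 6.1.

### 6.1 Exposed Points

A finite set $S\subset\mathbb R^n$ *exposes* $x$ if no member of $\mathcal P_d$ agrees with $\mathbf 1_x$ on $S$. This forces $x\in S$. The next lemma is a bound of Cayley–Bacharach type.

**Lemma 6.2.** *Let $X$ have type $(k,r)$, and let $E$ be the set of points of $X$ exposed by $S$. Then $|S|\ge|E|\max\{1,(d-2r)/k\}$.*

*Proof.* Since $E\subseteq S$, we may assume $d\ge2r$. Put $D=\lfloor(d-2r)/k\rfloor$. It suffices to show that the $(D+1)|E|$ polynomials $F^ag_x$, with $0\le a\le D$ and $x\in E$, are linearly independent as functions on $S\setminus X$.

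Suppose that a nontrivial combination $U=\sum c_{a,x}F^ag_x$ vanishes on $S\setminus X$. Since $F$ has no zero there, we may divide by a power of $F$ and assume that $c_{0,x_0}\ne0$ for some $x_0\in E$. Then $g_{x_0}U/c_{0,x_0}$ has degree at most $2r+kD\le d$. It agrees with $\mathbf 1_{x_0}$ both on $X$ and on $S\setminus X$. So $x_0$ is not exposed, a contradiction. ∎

### 6.2 The Hard Instances

*Proof of Lemma 6.1.* Let $X$ be the given set, and choose $X_0\subseteq X$ of size $m$. Let $\mathcal D$ be the equal mixture of the uniform distributions on $X_0$ and on $-\Gamma$.

For $P\in\mathcal P_d$, $x\in X_0$ and $\xi\ne0$, the function $P+\xi\mathbf 1_x$ is $\varepsilon$-far. It differs from $P$ on mass $1/(2m)>\varepsilon$, and from every other member of $\mathcal P_d$ on mass at least $3/8$.

Fix a tester with $q$ queries, and regard its samples as part of its randomness. Let $P$ have independent standard Gaussian coefficients. Fix $x\in X_0$, and write $\Pr_\xi$ for probabilities when the input is $P+\xi\mathbf 1_x$. We claim that
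$$\Pr\nolimits_0[\text{the tester accepts and its queries do not expose }x]\le1/3.\tag{5}$$

Let $y_1,\dots,y_q$ be the queries and $a_1,\dots,a_q$ the answers. Let $\nu(y)$ be the vector of monomials of degree at most $d$, evaluated at $y$. Condition on the tester's randomness and on $a_1,\dots,a_{i-1}$. This determines $y_1,\dots,y_i$.

Write the orthogonal projection of $\nu(y_i)$ onto the span of the earlier vectors as $\sum_{l<i}\lambda_l\nu(y_l)$, using the coefficient vector of least norm. Let $\sigma_i$ be the distance from $\nu(y_i)$ to that span. The component of the coefficient vector of $P$ orthogonal to the span is still a standard Gaussian. So under $\Pr_\xi$, the conditional law of $a_i$ is normal with variance $\sigma_i^2$ and mean
$$\sum_{l<i}\lambda_la_l+\xi b_i,\qquad\text{where }b_i=\mathbf 1_x(y_i)-\sum_{l<i}\lambda_l\mathbf 1_x(y_l).$$

If $\sigma_i>0$, let $L_i(\xi)$ be the ratio, at $a_i$, of the conditional densities for $\xi$ and for $0$. If $\sigma_i=0$, let $L_i(\xi)$ be $1$ when $b_i=0$ and $0$ otherwise. In both cases, the conditional law for $\xi$ dominates $L_i(\xi)$ times the conditional law for $0$. So for every $\xi\ne0$,
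$$\frac13\ge\Pr\nolimits_\xi[\text{accept}]\ge\mathbb E_0\Big[\mathbf 1_{\text{accept}}\prod_{i=1}^qL_i(\xi)\Big].$$

Consider a transcript that does not expose $x$. On its queries, $\mathbf 1_x$ satisfies every linear relation that $\mathcal P_d$ satisfies. So $\sigma_i=0$ implies $b_i=0$, and the product tends to $1$ as $\xi\to0$. Fatou's lemma now gives (5).

Under $\Pr_0$ the tester accepts with probability at least $2/3$, and this experiment does not depend on $x$. By (5), each $x\in X_0$ is exposed with probability at least $1/3$. Hence some run exposes at least $m/3$ points of $X$, and Lemma 6.2 completes the proof. ∎

*Proof of the lower bound in Theorem 1.5.* Use the same $\mathcal D$, with $X$ as in the proof of Theorem 1.2. Suppose that $P'\in\mathcal P_d$ is within $\beta$ of $P+\xi\mathbf 1_x$ outside a set of mass at most $\varepsilon$. Then it is within $\beta$ at $x$ and on half of $-\Gamma$. Values on half of $-\Gamma$ determine $P'-P$ linearly, so $|\xi|\le c\beta$ for a constant $c$ independent of $P$ and $x$. Fix $\xi>c\beta$. Then every $P+\xi\mathbf 1_x$ is a NO instance.

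Now let $P$ be standard Gaussian, and compare the inputs $\lambda P$ and $\lambda P+\xi\mathbf 1_x$. The query set $S$ of a nonadaptive tester does not depend on the input. If $S$ does not expose $x$, then $\mathbf 1_x$ agrees on $S$ with some $g\in\mathcal P_d$. The laws of $\lambda P$ and $\lambda P+\xi g$ have total variation distance tending to $0$ as $\lambda\to\infty$.

The two acceptance probabilities differ by at least $1/3$ for every $\lambda$. By dominated convergence, $S$ exposes $x$ with probability at least $1/3$. Lemma 6.2 again gives $\Omega(d/\varepsilon)$ queries. ∎
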